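\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\leg}[2]{\genfrac{(}{)}{}{}{#1}{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{theorem}{section} \numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\def\H{\mathbb{H}}

\begin{document}
\title[A lattice sum for the second rank moment]{On a lattice sum for the second moment of the partition rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann proved that the generating function for $2$-marked Durfee symbols can be completed to a harmonic weak Maass form of weight $\frac32$. We give a short proof of her theorem. After multiplication by $\eta$, the completed function is a combination of the non-holomorphic Eisenstein series of weight $2$ and a single lattice sum, of a type introduced by Eguchi and Sugawara, whose modularity is seen by reordering its terms. This identity follows from Poisson summation for a Gaussian, Euler's pentagonal number theorem, and the fundamental theorem of calculus. No result on Mordell integrals, Appell functions, or holomorphic projection is needed.
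\end{abstract}
\maketitle

\section{Introduction and Statement of Results}\label{intro}

The numbers $p(n)$ of partitions of $n$ are the coefficients of a modular form. Indeed, with $z=x+iy\in\H$, $q:=e^{2\pi i z}$, and $(q;q)_\infty:=\prod_{n\geq1}(1-q^n)$, we have
\[
\sum_{n=0}^{\infty}p(n)\,q^{24n-1}=\frac{1}{\eta(24z)},
\qquad\text{where}\quad \eta(z):=q^{\frac1{24}}(q;q)_\infty .
\]
Finer counts of partitions lead beyond modular forms. Dyson's \textit{rank} \cite{Dy} of a partition is obtained by subtracting the number of parts from the largest part, and we write $N(m,n)$ for the number of partitions of $n$ of rank $m$. Following the thesis of Zwegers \cite{Zw1}, Bringmann and Ono \cite{BO} related these numbers to weak Maass forms of weight $\frac12$.

This paper concerns the symmetrized second moment
\[
\eta_2(n):=\sum_{m\in\Z}\binom m2N(m,n).
\]
It was introduced by Andrews \cite{An1}, who proved that it counts the $2$-marked Durfee symbols of $n$ and that
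\begin{equation}\label{MomGen}
R_2(q):=\sum_{n=0}^\infty\eta_2(n)\,q^n
=\frac{1}{(q;q)_\infty}\sum_{m\in\Z\setminus\{0\}}(-1)^{m+1}\frac{q^{\frac{3m(m+1)}2}}{(1-q^m)^2}.
\end{equation}
The modular behavior of $R_2(q)$ was found by Bringmann \cite{Br1}. To describe it, let $E_2(z):=1-24\sum_{n\ge1}\sum_{d\mid n}d\,q^n$ and
\[
\mathcal R(z):=q^{-1}R_2\left(q^{24}\right),\qquad
\mathcal N(z):=\frac{i}{4\sqrt2\,\pi}\int_{-\bar z}^{i\infty}\frac{\eta(24w)}{(-i(w+z))^{\frac32}}\,dw,
\]
where the power takes its principal value, and put
\begin{equation}\label{Mdef}
\mathcal M(z):=\mathcal R(z)+\mathcal N(z)-\frac{1}{24\eta(24z)}+\frac{E_2(24z)}{8\eta(24z)}.
\end{equation}

\begin{theorem}[{Bringmann \cite[Theorem 1.1]{Br1}}]\label{main}
With respect to $\Gamma_0(576)$ and the Nebentypus $\chi_{12}:=\leg{12}{\cdot}$, the function $\mathcal M(z)$ is a harmonic weak Maass form of weight $\frac32$.
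\end{theorem}

\begin{remark}
In the introduction of the preprint version of \cite{Br1}, the integral $\mathcal N$ is subtracted instead of added. For the principal branch this is a misprint, as we verify at the end of Section \ref{MaassSection}. The sign in (\ref{Mdef}) agrees with Bringmann's later statement of the theorem in \cite[Corollary 1.2]{Br2}.
\end{remark}

Theorem \ref{main} is the source of the congruences for $\eta_2(n)$ in \cite{Br1}. Through the identity $spt(n)=np(n)-\eta_2(n)$ of \cite{An2}, it also underlies much of the work on the smallest parts function (see for example \cite{On2}).

We know of three earlier approaches to it. The original one \cite{Br1} deforms (\ref{MomGen}) with a second variable, derives a transformation law by Poisson summation and a contour shift, and converts the resulting Mordell integrals into period integrals of $\eta$. A much shorter argument \cite{Br2}, which has since been extended to $k$-ranks (see \cite{JJ}), recognizes $\mathcal M$ as a Taylor coefficient of the completed Appell function of level $3$. There the modularity is supplied by the transformation theory of Zwegers \cite{Zw1,Zw2}. Finally there is the method of holomorphic projection of Zagier and Zwegers (see \cite[\S6]{Za2} and \cite[\S7]{DMZ}). In the weight needed here it requires a separate study of the cusps, for which Mertens, Ono, and Rolen \cite{MOR} again use Appell functions.

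Here we avoid computing any transformation law for $\mathcal R$ or $\mathcal N$. Instead we give a formula for $\mathcal M$ from which its modularity can be read off. For $\tau=u+iv\in\H$, let $E_2^*(\tau):=E_2(\tau)-\frac{3}{\pi v}$ and
\begin{equation}\label{Gdef}
G(\tau):=\sum_{(m,n)\in\Z^2\setminus\{(0,0)\}}(-1)^{m+n+mn}\,
\frac{e^{-\frac{3\pi}{2v}|m\tau+n|^2}}{(m\tau+n)^2}.
\end{equation}
This series and all of its termwise derivatives converge absolutely and locally uniformly, so $G$ is smooth.

\begin{theorem}\label{identity}
For all $\tau\in\H$ we have
\[
\eta(\tau)\,\mathcal M\left(\frac{\tau}{24}\right)=\frac{G(\tau)}{4\pi^2}+\frac{E_2^*(\tau)}{8}.
\]
\end{theorem}

To prove this we replace $v$ by an independent real variable $t\geq v$. At $t=v$ we have $G$, at $t=\infty$ we find the series (\ref{MomGen}), and the derivative in $t$ is essentially the integrand of $\mathcal N$.

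\medskip
\noindent\textit{Two remarks.}

\noindent 1) The closest earlier work is that of Eguchi and Sugawara, to whom the idea of such lattice sums is due. In \cite{ES1} they wrote Zwegers' completed Appell functions as lattice sums with a Gaussian factor, precisely in order to make their modularity evident. In \cite[(3.39) and (3.47)]{ES2} they deduced formulas of the same kind as Theorem \ref{identity} for weight $2$ functions related to moonshine, and the sign $(-1)^{m+n+mn}$ also occurs there. Our contribution is the formula for $\mathcal M$ and its direct proof, which involves neither an elliptic variable nor error functions.

\noindent 2) Two other ingredients are familiar in other settings. Letting $t\to\infty$ amounts to the usual device of sending $\bar\tau\to-i\infty$ with $\tau$ fixed (see for example \cite{BPI}). The case $t=v$ of Lemma \ref{thetalemma} expresses $\sqrt v\,|\eta(\tau)|^2$ as a Gaussian lattice sum, and belongs to the Coulomb gas formulas of conformal field theory \cite{DSZ}.

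\medskip
In Section \ref{LatticeSection} we prove Theorem \ref{identity}. In Section \ref{MaassSection} we recall the definition of a harmonic weak Maass form and deduce Theorem \ref{main}, using only the classical transformation laws of $\eta$ and $E_2$.

\section{A lattice sum for $R_2(q)$}\label{LatticeSection}

In this section $\tau=u+iv\in\H$ is fixed, and $q^{\alpha}:=e^{2\pi i\alpha\tau}$. We need three classical formulas. They are Euler's pentagonal number theorem
\begin{equation}\label{Euler}
\eta(\tau)=\sum_{m\in\Z}(-1)^mq^{\frac{(6m+1)^2}{24}}=\frac12\sum_{k\in\Z}\chi_{12}(k)\,q^{\frac{k^2}{24}},
\end{equation}
Poisson summation for a Gaussian
\begin{equation}\label{Poisson}
\sum_{n\in\Z}(-1)^ne^{-\frac{\pi}{a}(w+n)^2}
=\sqrt a\sum_{k\text{ odd}}e^{-\frac{\pi ak^2}{4}+\pi ikw}
\qquad(a>0,\ w\in\C),
\end{equation}
and the derivative of the partial fraction expansion of $\pi/\sin(\pi w)$, namely
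\begin{equation}\label{cosec}
\sum_{n\in\Z}\frac{(-1)^n}{(w+n)^2}=\frac{\pi^2\cos(\pi w)}{\sin^2(\pi w)}
=-2\pi^2\,\frac{e^{\pi iw}+e^{3\pi iw}}{(1-e^{2\pi iw})^2}
\qquad(w\in\C\setminus\Z).
\end{equation}

For $m,n\in\Z$ and real $t\geq v$, define
\[
g_{m,n}(t):=(-1)^{m+n}\,q^{\frac{3m^2}2}\,e^{-\frac{3\pi}{2t}(m\tau+n)^2}.
\]
The real part of $(m\tau+n)^2$ is $(mu+n)^2-m^2v^2$, and $v^2/t\leq v$. Hence
\begin{equation}\label{bound}
|g_{m,n}(t)|\leq e^{-\frac{3\pi v}{2}m^2-\frac{3\pi}{2t}(mu+n)^2}.
\end{equation}
In particular $\sum_{m,n}g_{m,n}(t)$ converges absolutely, and uniformly on bounded subsets of $[v,\infty)$.

\begin{lemma}\label{thetalemma}
For $t\geq v$ we have
\[
\sum_{m,n\in\Z}g_{m,n}(t)=2\sqrt{\frac{2t}{3}}\;\eta(\tau)\,\eta(2it-\tau).
\]
\end{lemma}

\begin{proof}
Apply (\ref{Poisson}) to the sum over $n$, with $a=\frac{2t}3$ and $w=m\tau$, and complete the square in $m$. This gives
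\begin{align*}
\sum_{m,n\in\Z}g_{m,n}(t)
&=\sqrt{\frac{2t}3}\,\sum_{m\in\Z}\,\sum_{k\text{ odd}}(-1)^m\,q^{\frac{3m^2+km}{2}}\,e^{-\frac{\pi tk^2}{6}}\\
&=\sqrt{\frac{2t}3}\,\sum_{k\text{ odd}}e^{2\pi i(2it-\tau)\frac{k^2}{24}}\sum_{m\in\Z}(-1)^mq^{\frac{(6m+k)^2}{24}}.
\end{align*}
The double sum converges absolutely, because both $\tau$ and $2it-\tau$ lie in $\H$. Call the last inner sum $\theta_k$. Then $\theta_{k+6}=-\theta_k$ and $\theta_{-k}=\theta_k$, which forces $\theta_3=0$. Moreover $\theta_1=\eta(\tau)$ by (\ref{Euler}). Thus $\theta_k=\chi_{12}(k)\eta(\tau)$ for every odd $k$, and the lemma follows from (\ref{Euler}) at the point $2it-\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
We apply the fundamental theorem of calculus on $[v,\infty)$ to
\[
F(t):=\sum_{(m,n)\neq(0,0)}\frac{g_{m,n}(t)}{(m\tau+n)^2}.
\]

We start with $t=v$. From $|m\tau+n|^2=(m\tau+n)^2-2imv(m\tau+n)$ we get
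\[
e^{-\frac{3\pi}{2v}|m\tau+n|^2}=(-1)^{mn}\,q^{\frac{3m^2}{2}}\,e^{-\frac{3\pi}{2v}(m\tau+n)^2},
\]
and therefore
\begin{equation}\label{start}
F(v)=G(\tau).
\end{equation}

Next let $t\to\infty$. By (\ref{bound}), the terms of $F(t)$ are $O\big(e^{-3\pi vm^2/2}/(m^2+n^2)\big)$, with a constant depending only on $\tau$. This majorant is summable, so we may take the limit termwise. The terms with $m=0$ contribute $\sum_{n\neq0}(-1)^nn^{-2}=-\frac{\pi^2}{6}$. For $m\neq0$ we sum over $n$ by (\ref{cosec}), and obtain
\[
\lim_{t\to\infty}F(t)
=-\frac{\pi^2}6+2\pi^2\sum_{m\neq0}(-1)^{m+1}
\left(\frac{q^{\frac{m(3m+1)}2}}{(1-q^m)^2}+\frac{q^{\frac{3m(m+1)}2}}{(1-q^m)^2}\right).
\]
The substitution $m\mapsto-m$ interchanges the two fractions. Hence (\ref{MomGen}) yields
\begin{equation}\label{end}
\lim_{t\to\infty}F(t)=-\frac{\pi^2}{6}+4\pi^2(q;q)_\infty R_2(q)
=4\pi^2\left(\eta(\tau)\,\mathcal R\left(\frac\tau{24}\right)-\frac1{24}\right).
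\end{equation}

Finally we differentiate. Since $g_{m,n}'(t)=\frac{3\pi}{2t^2}(m\tau+n)^2g_{m,n}(t)$, the denominators in $F$ cancel, and (\ref{bound}) justifies termwise differentiation. As $g_{0,0}=1$, Lemma \ref{thetalemma} gives
\[
F'(t)=\frac{3\pi}{2t^2}\Bigg(\sum_{m,n\in\Z}g_{m,n}(t)-1\Bigg)
=\sqrt6\,\pi\,\eta(\tau)\,\frac{\eta(2it-\tau)}{t^{\frac32}}-\frac{3\pi}{2t^2}.
\]
On the other hand, substituting $w=\frac{2it-\tau}{24}$ in the definition of $\mathcal N$ shows that
\begin{equation}\label{Nint}
\mathcal N\left(\frac{\tau}{24}\right)=-\frac{\sqrt6}{4\pi}\int_v^\infty\frac{\eta(2it-\tau)}{t^{\frac32}}\,dt.
\end{equation}
Thus
\begin{equation}\label{middle}
\int_v^\infty F'(t)\,dt=-4\pi^2\,\eta(\tau)\,\mathcal N\left(\frac\tau{24}\right)-\frac{3\pi}{2v}.
\end{equation}

Equating (\ref{middle}) with the difference of (\ref{end}) and (\ref{start}), we find that
\[
\eta(\tau)\left(\mathcal R\left(\frac\tau{24}\right)+\mathcal N\left(\frac\tau{24}\right)\right)-\frac1{24}
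=\frac{G(\tau)}{4\pi^2}-\frac{3}{8\pi v}.
\]
Adding $\frac18E_2(\tau)$ to both sides completes the proof.
\end{proof}

\begin{remark}
The proof explains the two quasimodular terms in (\ref{Mdef}). The constant $-\frac1{24}$ comes from the row $m=0$ of the lattice, which has no counterpart in (\ref{MomGen}). The omitted origin produces $-\frac3{8\pi v}$, and this calls for $\frac18E_2$.
\end{remark}

\section{Proof of Theorem \ref{main}}\label{MaassSection}

We use the definition in \cite{Br1}, which goes back to Bruinier and Funke \cite{BF}. Let $k\in\frac12+\Z$, let $\Gamma\subset\Gamma_0(4)$ be a congruence subgroup, and let $\chi$ be a Dirichlet character. For odd $d$, let $\epsilon_d$ be $1$ or $i$ according as $d\equiv1$ or $3\pmod 4$. A smooth function $f:\H\to\C$ is a \textit{harmonic weak Maass form} of weight $k$ on $\Gamma$ with Nebentypus $\chi$ if it has the following three properties.
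\begin{enumerate}
\item Each $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma$ acts by
\[
f(Az)=\leg cd^{2k}\epsilon_d^{-2k}\chi(d)\,(cz+d)^kf(z).
\]
\item It lies in the kernel of
\[
\Delta_k:=-y^2\left(\frac{\partial^2}{\partial x^2}+\frac{\partial^2}{\partial y^2}\right)
+iky\left(\frac{\partial}{\partial x}+i\frac{\partial}{\partial y}\right)
=-4y^{2-k}\frac{\partial}{\partial z}\,y^k\frac{\partial}{\partial\bar z}.
\]
\item Its growth at each cusp is at most linear exponential. That is, for each $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ there is a $C$ with $(cz+d)^{-k}f(Az)=O(e^{Cy})$ as $y\to\infty$.
\end{enumerate}

We also recall two classical facts (see \cite[\S2.3]{Za1} and \cite[\S1.4]{On1}). First, for $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have
\begin{equation}\label{classical}
E_2^*(A\tau)=(c\tau+d)^2E_2^*(\tau),\qquad
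\eta(A\tau)=\nu(A)(c\tau+d)^{\frac12}\eta(\tau),
\end{equation}
where $\nu(A)$ is a $24$th root of unity. Second, $\eta(24z)$ has property (1) with $k=\frac12$, $\Gamma=\Gamma_0(576)$, and $\chi=\chi_{12}$.

\begin{lemma}\label{Gtrans}
For $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$ we have $G(A\tau)=(c\tau+d)^2G(\tau)$.
\end{lemma}

\begin{proof}
With $(m',n'):=(m,n)A$ we have
\[
mA\tau+n=\frac{m'\tau+n'}{c\tau+d},\qquad
\frac{|mA\tau+n|^2}{\operatorname{Im}(A\tau)}=\frac{|m'\tau+n'|^2}{v}.
\]
The sign $(-1)^{m+n+mn}$ equals $1$ exactly when $(m,n)\in2\Z^2$, so it is the same for $(m,n)$ and $(m',n')$. Now reorder the sum (\ref{Gdef}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $M(\tau):=\mathcal M(\frac\tau{24})$. By Theorem \ref{identity}, Lemma \ref{Gtrans}, and (\ref{classical}), the product $\eta M$ is smooth and transforms with weight $2$ under $\SL_2(\Z)$. Since $\eta$ has no zeros in $\H$, the function $M$ is smooth and satisfies
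\begin{equation}\label{full}
M(A\tau)=\nu(A)^{-1}(c\tau+d)^{\frac32}M(\tau)\qquad(A\in\SL_2(\Z)).
\end{equation}
It also follows that $\eta(24z)\mathcal M(z)$ transforms with weight $2$ under $\Gamma_0(24)$. Dividing by the transformation law of $\eta(24z)$, we get for $A\in\Gamma_0(576)$ that
\[
\mathcal M(Az)=\leg cd\epsilon_d\,\chi_{12}(d)\,(cz+d)^{\frac32}\mathcal M(z).
\]
This is property (1), because $\leg cd=\leg cd^3$ and $\epsilon_d=\epsilon_d^{-3}$.

We turn to property (2). In (\ref{Mdef}) the variable $\bar z$ occurs only in the lower limit of the integral $\mathcal N$. Hence
\begin{equation}\label{shadow}
y^{\frac32}\frac{\partial\mathcal M}{\partial\bar z}
=y^{\frac32}\frac{\partial\mathcal N}{\partial\bar z}
=\frac{i}{16\pi}\,\eta(-24\bar z)=\frac{i}{16\pi}\,\overline{\eta(24z)}.
\end{equation}
The right-hand side is killed by $\frac\partial{\partial z}$, so $\Delta_{\frac32}\mathcal M=0$.

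For property (3), note that $M(\tau)=O(e^{\pi v/12})$ for $v\geq1$, uniformly in $u$. Indeed (\ref{Nint}) is bounded there, and each of the other three terms of $M$ is $e^{-\pi i\tau/12}$ times a power series in $e^{2\pi i\tau}$ which converges in the unit disc. Given $A=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\Z)$, use row reduction over $\Z$ to write
\[
\begin{pmatrix}24&0\\0&1\end{pmatrix}A=B\begin{pmatrix}\alpha&\beta\\0&\delta\end{pmatrix}
\]
with $B\in\SL_2(\Z)$ and integers $\alpha,\beta,\delta$ such that $\alpha\delta=24$ and $\delta>0$. Then (\ref{full}), applied to $B$, gives
\[
\left|(cz+d)^{-\frac32}\mathcal M(Az)\right|
=\delta^{-\frac32}\left|M\left(\frac{\alpha z+\beta}{\delta}\right)\right|
=O\left(e^{2\pi y}\right)\qquad\text{as }y\to\infty.
\]
This proves the theorem.
\end{proof}

\begin{remark}
The sign of $\mathcal N$ in (\ref{Mdef}) cannot be reversed. Otherwise $\mathcal N$ itself would have property (1), and $\omega:=\eta(24z)\mathcal N(z)\,dz$ would be invariant under $\Gamma_0(576)$. Since $v^{1/4}|\eta(\tau)|$ is bounded on $\H$, formula (\ref{Nint}) shows that $y^{3/4}|\mathcal N(z)|$ is bounded as well. As $\eta(24z)$ is a cusp form, $\omega$ would decay at every cusp, and the integral of $d\omega$ over $\Gamma_0(576)\backslash\H$ would vanish by Stokes' theorem. But by (\ref{shadow}), $d\omega$ is a nonzero constant multiple of $y^{-3/2}|\eta(24z)|^2\,dx\wedge dy$.
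\end{remark}

\begin{thebibliography}{99}

\bibitem{An1} G. E. Andrews, \emph{Partitions, Durfee symbols, and the Atkin--Garvan moments of ranks}, Invent. Math. \textbf{169} (2007), 37--73.

\bibitem{An2} G. E. Andrews, \emph{The number of smallest parts in the partitions of $n$}, J. Reine Angew. Math. \textbf{624} (2008), 133--142.

\bibitem{Br1} K. Bringmann, \emph{On the explicit construction of higher deformations of partition statistics}, Duke Math. J. \textbf{144} (2008), 195--233; arXiv preprint, July 2007.

\bibitem{Br2} K. Bringmann, \emph{Taylor coefficients of non-holomorphic Jacobi forms and applications}, Res. Math. Sci. \textbf{5} (2018); arXiv:1707.02703.

\bibitem{BO} K. Bringmann and K. Ono, \emph{Dyson's ranks and Maass forms}, Ann. of Math. \textbf{171} (2010), 419--449.

\bibitem{BPI} K. Bringmann, B. V. Pandey, and J.-W. van Ittersum, \emph{Eisenstein-type series associated to partition ranks}, arXiv:2504.07713.

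\bibitem{BF} J. H. Bruinier and J. Funke, \emph{On two geometric theta lifts}, Duke Math. J. \textbf{125} (2004), 45--90.

\bibitem{DMZ} A. Dabholkar, S. Murthy, and D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{DSZ} P. Di Francesco, H. Saleur, and J.-B. Zuber, \emph{Relations between the Coulomb gas picture and conformal invariance of two-dimensional critical models}, J. Statist. Phys. \textbf{49} (1987), 57--79.

\bibitem{Dy} F. J. Dyson, \emph{Some guesses in the theory of partitions}, Eureka \textbf{8} (1944), 10--15.

\bibitem{ES1} T. Eguchi and Y. Sugawara, \emph{Compact formulas for the completed mock modular forms}, arXiv:1407.7721.

\bibitem{ES2} T. Eguchi and Y. Sugawara, \emph{Duality in $\mathcal N=4$ Liouville theory and moonshine phenomena}, arXiv:1603.02903.

\bibitem{JJ} S. Jin and S. Jo, \emph{The $k$-rank Taylor family: canonical harmonic lifts, principal parts, and Rademacher series}, arXiv:2608.26617.

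\bibitem{MOR} M. H. Mertens, K. Ono, and L. Rolen, \emph{Mock modular Eisenstein series with Nebentypus}, arXiv:1906.07410.

\bibitem{On1} K. Ono, \emph{The web of modularity: arithmetic of the coefficients of modular forms and $q$-series}, CBMS Regional Conference Series in Mathematics \textbf{102}, Amer. Math. Soc., 2004.

\bibitem{On2} K. Ono, \emph{Congruences for the Andrews spt function}, Proc. Natl. Acad. Sci. USA \textbf{108} (2011), 473--476.

\bibitem{Za1} D. Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of modular forms, Springer, 2008, 1--103.

\bibitem{Za2} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009), 143--164.

\bibitem{Zw1} S. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\bibitem{Zw2} S. Zwegers, \emph{Multivariable Appell functions and nonholomorphic Jacobi forms}, Res. Math. Sci. \textbf{6} (2019).

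\end{thebibliography}

\end{document}
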